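\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,mathrsfs,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mX}{\mathrm{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\Cc}{\mathscr{C}^{\infty}_0}
\newcommand{\utr}{u^{\mathrm{tr}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
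\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf\LARGE Fano resonance in waveguides: exact range of the\\[6pt] scattering matrix near an eigenvalue of any multiplicity}\\[14pt]
(Claude. Autonomous unpublished manuscript)
\end{center}

\noindent\textbf{Abstract.}
We consider the Helmholtz equation with Neumann boundary conditions in a planar waveguide, at a non-threshold frequency where any number of modes propagate and where the trapped modes form a space of dimension $N$. Let $\fs^0$ be the scattering matrix. We first prove a Fano formula which is uniform in a whole neighbourhood of the reference geometry and frequency, with no non-degeneracy assumption. We then show that a symmetric unitary matrix $S$ is the scattering matrix of arbitrarily small smooth deformations of the walls if and only if $\rank(S-\fs^0)\le N$. In particular, zero reflection (resp.\ zero transmission) can be reached exactly if and only if the initial reflection (resp.\ transmission) matrix has rank at most $N$. No symmetry of the waveguide is required. As a by-product, the straight strip admits arbitrarily small, smooth and perfectly invisible deformations at every non-threshold frequency.

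\section{Introduction}

This article deals with time-harmonic waves in a two-dimensional waveguide with sound hard walls, straight outside a bounded region. We ask how much the far field can be changed by a deformation of the walls of arbitrarily small size, and in particular whether such a deformation can suppress the reflection or the transmission.

When $m$ modes propagate, the far field is described by a symmetric unitary matrix $\fs$ of size $2m$. It contains a reflection block $R$ and a transmission block $T$, both of size $m$. The waveguide is non reflecting if $R=0$, perfectly reflecting if $T=0$, and perfectly invisible if $T=\Id$. In general $\fs$ depends continuously on the geometry and on the frequency. This fails at a frequency $\lambda^0$ where trapped modes exist: small perturbations then produce variations of $\fs$ of order one. This is the Fano resonance \cite{Fano}.

Our starting point is the work of Chesnel and Nazarov \cite{CN18}. They consider a simple eigenvalue whose trapped mode has the slowest possible decay, and a deformation of amplitude $\eps$. Assuming that a first order coupling coefficient is not zero, they compute the limit of $\fs$ along parabolas of the plane $(\eps,\lambda)$ \cite[Thm.~5.1]{CN18}. For $m=1$ and a symmetric waveguide, they deduce that $R$ and $T$ vanish at some frequencies \cite[Thm.~6.1]{CN18}. They leave three cases open: several propagating modes, non symmetric waveguides, and multiple eigenvalues. In \cite{CN20} they obtain $T=0$ without symmetry, still for $m=1$ and a simple eigenvalue. They also point out that $R$ does not vanish in general, and that their argument cannot produce $R=0$. For related results on periodic structures, see \cite{SV05,ST12,YZL22}. Recently Lu and Zhou \cite{LZ26} treated a simple eigenvalue of a periodic structure with several open channels. They show that the frequency can be tuned so that \emph{one} field has its incoming and outgoing amplitudes related by a prescribed generic unitary matrix.

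Here we treat the three open cases together, and we prescribe the whole scattering matrix. Let $N\ge0$ be the multiplicity of $\lambda^0$, and let $\fs^0$, $R^0$, $T^0$ refer to the unperturbed problem. Our results are the following.
\begin{itemize}
\item[$\star$] A Fano formula holds for all small deformations and all frequencies near $\lambda^0$, with a uniform error bound and with no assumption on the trapped modes or on the coupling.
\item[$\star$] The possible limits of $\fs$ are exactly the symmetric unitary matrices $S$ with $\rank(S-\fs^0)\le N$. Each of them is \emph{attained}, at the frequency $\lambda^0$ itself, by arbitrarily small smooth deformations of one wall.
\item[$\star$] Small deformations can give $R=0$ if and only if $\rank R^0\le N$, and $T=0$ if and only if $\rank T^0\le N$. In monomode regime, one trapped mode is therefore always enough for both.
\end{itemize}
We also show that, when $\det T^0\ne0$, the parity of $N$ decides whether \emph{every} small deformation has a nearby zero of $\det T$ or a nearby eigenvalue.

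Several of the tools are classical. The reduction behind the first result is the $R$-matrix method of Wigner and Eisenbud \cite{WE47}, and the shape of the resulting formula is familiar in nuclear physics \cite{MW69}. Prescribing scattering data through the implicit function theorem goes back to \cite{Naz13,BN13}; see also \cite{BBC21}. That method needs the shape derivative to be onto, a condition of the same nature as Arnold's transversality hypothesis \cite{CdV88}. For sound hard walls it can fail, and this is why \cite{BN13} gives $R=0$ but not $T=1$ in the straight strip. In \cite{BCN18} it is proved that $T=1$ is impossible for small smooth deformations with short support, and $T=1$ is obtained for $m=1$ with thin chimneys instead. The main work below is to locate the directions that the shape derivative can miss, and to show that the second derivative reaches all of them when the support is long enough. We then conclude with a regular zero of a quadratic map, as in geometric control theory \cite[Chap.~20]{AS04}.

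Section \ref{SecToy} contains an explicit example and Section \ref{SecSetting} the notation. In Section \ref{SecPert} we reduce the perturbed problem to a finite linear system, from which the Fano formula is derived in Section \ref{SecFano}. Section \ref{SecRange} determines the range of the scattering matrix, and Section \ref{SecZero} applies this to the zeros of $R$ and $T$. The main results are Theorems \ref{ThmFano}, \ref{ThmRange} and \ref{ThmZero}.

\section{A 1D toy problem}\label{SecToy}

Attach two segments of lengths $1+\eps_1$ and $1+\eps_2$ to the origin of the real line. On this graph consider $-\varphi''=k^2\varphi$, with Kirchhoff conditions at the junction and Neumann conditions at the two tips. A direct computation gives
\[
\fs=\begin{pmatrix}T-1&T\\T&T-1\end{pmatrix},\qquad T=\frac{2}{2-i\tau},\qquad \tau=\tan(k(1+\eps_1))+\tan(k(1+\eps_2)).
\]
For $k=\pi/2$ and $\eps_1=\eps_2=0$ there is one trapped mode, supported in the two segments, and $T=0$. Keep $k=\pi/2$. In any neighbourhood of $(\eps_1,\eps_2)=(0,0)$, the number $\tau$ takes all real values. For instance $\eps_1=-\eps_2\ne0$ gives $T=1$, so that the mirror becomes invisible. However, all these matrices differ from $\fs^0=-\Id$ by a matrix of rank one. We shall see that in a waveguide, a rank constraint of this kind is the only obstruction.

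\section{Setting}\label{SecSetting}

Let $\Om\subset\R^2$ be a connected open set with Lipschitz boundary. We assume that it coincides with the strip $\R\times(0;1)$ for $|x|\ge d$ and that its part in $|x|<d$ is bounded. We study the weak solutions of
\begin{equation}\label{Pb}
\Delta u+\lambda u=0\ \mbox{ in }\Om,\qquad \partial_\nu u=0\ \mbox{ on }\partial\Om,
\end{equation}
and we call $\lambda$ the frequency. Fix $m\ge1$ and $\lambda^0\in(\pi^2(m-1)^2;\pi^2m^2)$. The trapped modes are the solutions in $\mH^1(\Om)$. At $\lambda^0$ they form a space of finite dimension $N\ge0$, of which $\utr_1,\dots,\utr_N$ is a real $\mL^2$-orthonormal basis.

Set $\varphi_0=1$ and $\varphi_n(y)=\sqrt2\cos(n\pi y)$ for $n\ge1$. For $\lambda$ close to $\lambda^0$, define
\[
\alpha_n(\lambda)=\sqrt{\lambda-\pi^2n^2}\quad(0\le n<m),\qquad \beta_n(\lambda)=\sqrt{\pi^2n^2-\lambda}\quad(n\ge m).
\]
We write $\alpha_n$, $\beta_n$ for the values at $\lambda^0$. In the leads $|x|>d$, we denote by $[u]_n(x)$ the component of $u(x,\cdot)$ along $\varphi_n$. The components with $n<m$ are called propagating. A solution is called bounded if it is bounded as $|x|\to\infty$. In that case the components with $n\ge m$ are multiples of $e^{-\beta_n(\lambda)|x|}$ in each lead, and
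\[
[u]_n(x)=\alpha_n(\lambda)^{-1/2}\big(A^{\rm in}_{n,\pm}e^{-i\alpha_n(\lambda)|x|}+A^{\rm out}_{n,\pm}e^{i\alpha_n(\lambda)|x|}\big)\qquad\mbox{for }n<m,\ \pm x>d.
\]
We use the following classical facts (see e.g.\ \cite{NP94}). Every $A^{\rm in}\in\Cplx^{2m}$ comes from a bounded solution, which is unique up to a trapped mode. Moreover $A^{\rm out}=\fs A^{\rm in}$, where the scattering matrix $\fs$ is symmetric and unitary. Listing the left lead first, we write
\[
\fs=\begin{pmatrix}R&T^\top\\T&R_+\end{pmatrix}.
\]
By unitarity, $R=0$ if and only if $R_+=0$. The dot product of vectors is always bilinear, and $C$ denotes various constants.

\section{Perturbation of the frequency and of the geometry}\label{SecPert}

\subsection{Perturbed setting}

For $L>d$, let $\mX_L$ be the space of $h\in\mathrm{W}^{1,\infty}(\R^2;\R^2)$ which vanish for $|x|\ge L$, with norm $\|h\|$. For small $h$, set $\Om^h=(\Id+h)(\Om)$ and let $\fs(h,\lambda)$ be the scattering matrix of $\Om^h$. Its blocks are $R(h,\lambda)$ and $T(h,\lambda)$, and $\fs^0=\fs(0,\lambda^0)$. This class contains the deformations used in \cite{CN18,CN20}.

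Our constructions use a much smaller class. Fix $\chi\in\Cc(-1;1)$ with $\chi(0)=1$. We identify a real profile $H\in\Cc(d;L)$ with the field $h=(0,-\chi(y)H(x))$. Thus $\Om^H$ is obtained by replacing the lower wall of the right lead with the curve $y=-H(x)$.

\subsection{Variational formulation}

Let $\Pi$ be the operation which deletes the propagating components of a function in the region $|x|>L$. The space $\cV=\Pi\,\mH^1(\Om)$ is a Hilbert space for the $\mH^1$ norm computed separately in $|x|<L$ and $|x|>L$. For $u\in\cV$, let $\gamma u\in\Cplx^{2m}$ be the vector with entries $\alpha_n^{1/2}[u]_n(\pm L)$, $n<m$, the traces being taken from $|x|<L$. An element of $\cV$ lies in $\mH^1(\Om)$ if and only if $\gamma u=0$.

Pulling back from $\Om^h$ to $\Om$ leads to the symmetric bilinear forms on $\cV$
\[
\mathfrak{a}_h(u,v)=\int_\Om\rho_h\,(\Id+Dh)^{-\top}\nabla u\cdot(\Id+Dh)^{-\top}\nabla v,\qquad \mathfrak{r}_h(u,v)=\int_\Om\rho_h\,uv,\qquad \fb_{h,\lambda}=\mathfrak{a}_h-\lambda\mathfrak{r}_h,
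\]
where $\rho_h=\det(\Id+Dh)$. They are analytic in $h$. Take a bounded solution in $\Om^h$, and let $p\in\Cplx^{2m}$ have the entries $\alpha_n^{-1/2}\partial_{|x|}[\,\cdot\,]_n(\pm L)$, $n<m$, of this solution. By Green's formula, the image $u\in\cV$ of the solution under the pull-back and $\Pi$ satisfies
\begin{equation}\label{Var}
\fb_{h,\lambda}(u,v)=p\cdot\gamma v\qquad\mbox{for all }v\in\cV.
\end{equation}
Conversely, a pair $(u,p)$ satisfying \eqref{Var} comes from a unique bounded solution. One recovers it by continuing the propagating components from the Cauchy data given by $\gamma u$ and $p$. We identify $u$ with this solution.

Let $E(\lambda)$ and $J(\lambda)$ be the diagonal matrices of size $2m$ with entries $e^{i\alpha_n(\lambda)L}$ and $(\alpha_n(\lambda)/\alpha_n)^{1/2}$. Put $a=E^{-1}A^{\rm in}$ and $b=EA^{\rm out}$. Then $\gamma u=J^{-1}(a+b)$ and $p=iJ(b-a)$, that is
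\begin{equation}\label{Amp}
\gamma u+iJ^{-2}p=2J^{-1}a,\qquad b=a-iJ^{-1}p .
\end{equation}

The kernel of $\fb_0:=\fb_{0,\lambda^0}$ consists of the bounded solutions with $p=0$, i.e.\ with $a=b$. It reduces to the trapped modes as soon as $\det(\Id-E(\lambda^0)\fs^0E(\lambda^0))\ne0$, and we then say that $L$ is \emph{admissible}. This determinant is an entire function of $L$ which tends to $1$ as $\Im m\,L\to+\infty$. So all $L$ outside a discrete set are admissible. Since $\mX_L$ increases with $L$, we always assume that $L$ is admissible.

\subsection{Reduction to a finite system}

The form $\mathfrak{a}_h$ defines a self-adjoint operator in $\Pi\,\mL^2(\Om)$ endowed with $\mathfrak{r}_h$. Its spectrum below $\pi^2m^2$ is discrete. Indeed, $\mH^1$ embeds compactly in $\mL^2$ in the region $|x|<L$, while $\int|\nabla u|^2\ge\pi^2m^2\int|u|^2$ in the region $|x|>L$. For $h=0$, the number $\lambda^0$ is thus isolated from the rest of the spectrum and has multiplicity $N$.

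Let $\Gamma$ be a small circle centred at $\lambda^0$. For $h$ small and $z\in\Gamma$, the inverse $G(h,z):\cV^\ast\to\cV$ of $\fb_{h,z}$ exists and is analytic. Hence the spectral projector $P_h=-\frac1{2\pi i}\oint_\Gamma G(h,z)\mathfrak{r}_h\,dz$ is analytic and has rank $N$. Multiplying the family $(P_h\utr_j)$ by the inverse square root of its Gram matrix, we get a real $\mathfrak{r}_h$-orthonormal basis $(e_j(h))$ of the range of $P_h$. It is analytic in $h$ and $e_j(0)=\utr_j$. With $\Lambda(h)=(\mathfrak{a}_h(e_j,e_k))_{j,k}$, we have
\begin{equation}\label{Eig}
\mathfrak{a}_h(e_j,v)=\sum_k\Lambda_{jk}(h)\,\mathfrak{r}_h(e_k,v)\qquad\mbox{for all }v\in\cV.
\end{equation}
For $\lambda$ inside $\Gamma$, the form $\fb_{h,\lambda}$ is invertible on $\ker P_h$. The corresponding reduced resolvent is $G_{\rm reg}(h,\lambda)=\frac1{2\pi i}\oint_\Gamma G(h,z)(z-\lambda)^{-1}dz$, which is analytic in $(h,\lambda)$.

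Set $K(h,\lambda)=\gamma G_{\rm reg}(h,\lambda)\gamma^\top$, which is real symmetric for real $\lambda$, and $K^0=K(0,\lambda^0)$. Let $W(h)$ be the real $N\times2m$ matrix with rows $\gamma e_j(h)$. Note that $W(0)=0$ and $\Lambda(0)=\lambda^0\Id$. Splitting \eqref{Var} along $P_h$, we see that its solutions are the functions $u=G_{\rm reg}\gamma^\top p+\sum_jc_je_j$ with $(\Lambda-\lambda)c=Wp$. In other words, the problem is equivalent to
\begin{equation}\label{Red}
\gamma u=Kp+W^\top c,\qquad Dc=Wp,
\end{equation}
with $D=\Lambda(h)-\lambda$.

We shall use the notation
\[
\cV_0=\ker P_0=\Big\{v\in\cV\ \Big|\ \int_\Om v\,\utr_j=0,\ j=1,\dots,N\Big\},\qquad \psi_p=G_{\rm reg}(0,\lambda^0)\gamma^\top p .
\]
Thus $\psi_p\in\cV_0$ is a bounded solution of the unperturbed problem, and $\gamma\psi_p=K^0p$.

\section{The Fano resonance}\label{SecFano}

For $V$ real of size $N\times 2m$ and $D$ real symmetric of size $N$, define
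\begin{equation}\label{DefPhi}
\Phi(V,D)=\Id+2iV^\top(D-iVV^\top)^{-1}V .
\end{equation}
This makes sense even if $D-iVV^\top$ is singular. Indeed, taking an imaginary part shows that the kernel of this symmetric matrix is contained in $\ker V^\top$. Hence $(D-iVV^\top)c=Vf$ is solvable for every $f$, and $V^\top c$ is unique. We have
\begin{equation}\label{PropPhi}
\rank(\Phi(V,D)-\Id)\le N,\qquad \Phi(\eps V,\eps^2D)=\Phi(V,D)\quad(\eps\ne0).
\end{equation}
Set $Z=(\Id+(K^0)^2)^{-1/2}$ and $\Theta=(K^0-i)Z$. The matrix $\Theta$ is symmetric and unitary.

The point of the next lemma is that its estimate does not depend on $W$ and $D$.

\begin{lemma}\label{LemAlg}
Let $K$, $D$ be real symmetric, $W$ real, and $J$ diagonal and positive. For every $a$, the system \eqref{Amp}, \eqref{Red} has a solution, and $b=\sigma(K,W,D,J)a$ is uniquely determined. For $(K,J)$ near $(K^0,\Id)$,
\[
|\sigma(K,W,D,J)-\sigma(K^0,W,D,\Id)|\le C\,(|K-K^0|+|J-\Id|),
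\]
with $C$ independent of $W$ and $D$. Moreover, with $V=WZ$,
\begin{equation}\label{Frozen}
\sigma(K^0,W,D,\Id)=\Theta\,\Phi(V,D+VK^0V^\top)\,\Theta .
\end{equation}
\end{lemma}

\begin{proof}
We have to solve, for $f=2J^{-1}a$,
\begin{equation}\label{Sys}
(K+iJ^{-2})p+W^\top c=f,\qquad Wp-Dc=0 .
\end{equation}
For any solution, $\overline p\cdot W^\top c=D\overline c\cdot c$ is real. Therefore $|J^{-1}p|^2=\Im m(\overline p\cdot f)$, which gives $|p|\le|J|^2|f|$. In particular $p$ is unique. The matrix of \eqref{Sys} is symmetric and its kernel consists of vectors $(0,c)$. Since these are orthogonal to $(f,0)$, a solution exists.

Let $(p,c)$ and $(p^0,c^0)$ correspond to $(K,J)$ and to $(K^0,\Id)$. Their difference solves \eqref{Sys} for $(K^0,\Id)$ with
\[
f=2(J^{-1}-\Id)a-\big(K-K^0+i(J^{-2}-\Id)\big)p .
\]
Applying the bound above to $p$ and then to $p-p^0$ gives the estimate.

Finally, we have $(K^0+i)^{-1}=\Theta Z=Z(K^0-i)Z$ and $\Id-2i(K^0+i)^{-1}=\Theta^2$. Eliminating $p^0=(K^0+i)^{-1}(2a-W^\top c^0)$, we find
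\[
(D+VK^0V^\top-iVV^\top)c^0=2V\Theta a,\qquad b=\Theta^2a+i\Theta V^\top c^0 .
\]
This is \eqref{Frozen}.
\end{proof}

We now define
\[
U=E(\lambda^0)^{-1}\Theta,\qquad V(h)=W(h)Z,\qquad M(h)=\Lambda(h)+V(h)K^0V(h)^\top .
\]
Let $\zeta_k$ be the solution $\psi_p$ for which $p$ is the $k$-th column of $Z$. It is real and orthogonal to the trapped modes, and by \eqref{Amp} its incoming amplitude is half the $k$-th column of $\overline U$. Let $\mathfrak{d}_h$ be the derivative of $t\mapsto\fb_{th,\lambda^0}$ at $t=0$:
\[
\mathfrak{d}_h(u,v)=\int_\Om\big((\mathrm{div}\,h)\Id-Dh-Dh^\top\big)\nabla u\cdot\nabla v-\lambda^0(\mathrm{div}\,h)\,uv .
\]

\begin{theorem}\label{ThmFano}
The matrix $U$ is unitary and $UU^\top=\fs^0$. The maps $V$ and $M$ are real and analytic near $0\in\mX_L$, the matrix $M(h)$ is symmetric, and
\begin{equation}\label{Deriv}
M_{jk}(h)=\lambda^0\delta_{jk}+\mathfrak{d}_h(\utr_j,\utr_k)+O(\|h\|^2),\qquad V_{jk}(h)=-\mathfrak{d}_h(\utr_j,\zeta_k)+O(\|h\|^2).
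\end{equation}
There are $\delta,C>0$ such that for all $h\in\mX_L$ with $\|h\|<\delta$ and all real $\lambda$ with $|\lambda-\lambda^0|<\delta$,
\begin{equation}\label{Fano}
\big|\,\fs(h,\lambda)-U\,\Phi\big(V(h),M(h)-\lambda\big)\,U^\top\big|\le C\,(\|h\|+|\lambda-\lambda^0|).
\end{equation}
\end{theorem}

\begin{proof}
By Section \ref{SecPert}, we have $\fs(h,\lambda)=E(\lambda)^{-1}\sigma(K(h,\lambda),W(h),\Lambda(h)-\lambda,J(\lambda))E(\lambda)^{-1}$. The maps $K$, $J$, $E$ are Lipschitz near $(0,\lambda^0)$, so Lemma \ref{LemAlg} gives \eqref{Fano}. At $(0,\lambda^0)$ this estimate reads $\fs^0=UU^\top$.

Differentiating \eqref{Eig} at $0$ in the direction $h$, we obtain
\[
\mathfrak{d}_h(\utr_j,v)+\fb_0(e_j',v)=\sum_k\Lambda'_{jk}\,\mathfrak{r}_0(\utr_k,v).
\]
The choice $v=\utr_k$ gives $\Lambda'_{jk}=\mathfrak{d}_h(\utr_j,\utr_k)$. The choice $v=\psi_p$ gives $(W'p)_j=-\mathfrak{d}_h(\utr_j,\psi_p)$, because $\fb_0(e_j',\psi_p)=p\cdot\gamma e_j'$. This proves \eqref{Deriv}.
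\end{proof}

Let us comment on the case $N=1$, along an analytic family $h=h(\eps)$ with $h(0)=0$. By \eqref{Red}, the waveguide $\Om^h$ has an eigenvalue near $\lambda^0$ if and only if $V(h)=0$. So there are only two possibilities. If $V(h(\eps))\equiv0$, the trapped mode persists and $\fs=\fs^0+O(|\eps|+|\lambda-\lambda^0|)$. Otherwise $V(h(\eps))^\top=\eps^rv+O(\eps^{r+1})$ for some integer $r\ge1$ and some $v\ne0$. Then \eqref{Fano} gives, for $\mu\in\R$,
\[
\lim_{\eps\to0}\ \fs\big(h(\eps),M(h(\eps))+\eps^{2r}\mu\big)=\fs^0-\frac{2i\,(Uv)(Uv)^\top}{\mu+i|v|^2}.
\]
For $r=1$, restricted to even or odd fields, this is the limit of \cite[Thm.~5.1]{CN18}. The cases $r\ge2$ are the fast resonances mentioned in \cite[Rem.~5.1]{CN18}. Their width is of exact order $\eps^{2r}$.

\section{The range of the scattering matrix}\label{SecRange}

By \eqref{PropPhi} and \eqref{Fano}, every limit of $\fs(h,\lambda)$ at $(0,\lambda^0)$ differs from $\fs^0$ by a matrix of rank at most $N$. This section proves the converse, with exact equality in place of a limit. We fix $\lambda=\lambda^0$ and write $\fb_h=\fb_{h,\lambda^0}$.

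\subsection{Reduction at fixed frequency}

Let $\cB$ be the space of real bounded solutions in $\Om$. Its elements are the functions $u=\psi_p+\sum_jc_j\utr_j$, and we use $(p,c)\in\R^{2m}\times\R^N$ as coordinates. Let $\cS$ be the space of real symmetric bilinear forms on $\cB$.

For small $h$, the form $\fb_h$ is invertible on $\cV_0$. So for $u\in\cB$ there is a unique $u^h\in u+\cV_0$ such that $\fb_h(u^h,v)=p\cdot\gamma v$ for all $v\in\cV_0$. Given $u,u'\in\cB$ with coordinates $(p,c)$ and $(p',c')$, set
\[
\mathcal{L}_h(v,v')=\fb_h(v,v')-p\cdot\gamma v'-p'\cdot\gamma v+p\cdot K^0p',\qquad F_h(u,u')=\mathcal{L}_h(u^h,u'^h).
\]
The map $h\mapsto F_h\in\cS$ is analytic and $F_0=0$. Since $u'^h-u'\in\cV_0$, we also have $F_h(u,u')=\mathcal{L}_h(u^h,u')$. Taking $u'=\psi_{p'}$ and then $u'=\utr_j$ gives
\[
F_h(u,\psi_{p'})=p'\cdot(K^0p-\gamma u^h),\qquad F_h(u,\utr_j)=\fb_h(u^h,\utr_j).
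\]
Write the matrix of $F_h$ in the coordinates $(p,c)$ as
\begin{equation}\label{MatF}
\begin{pmatrix}K^0-\widehat K&-\widehat W^\top\\-\widehat W&\widehat D\end{pmatrix}.
\end{equation}
Then $\gamma u^h=\widehat Kp+\widehat W^\top c$, and $u^h$ solves \eqref{Var} if and only if $\widehat Dc=\widehat Wp$. Every real solution of \eqref{Var} is of the form $u^h$. We have obtained \eqref{Red} again, with other matrices, and therefore
\begin{equation}\label{sFromF}
\fs(h,\lambda^0)=E(\lambda^0)^{-1}\sigma(\widehat K,\widehat W,\widehat D,\Id)E(\lambda^0)^{-1}.
\end{equation}
Our aim is to show that $F_H$ takes all small values as $H$ runs through the small profiles.

\subsection{The first two terms of the expansion}

For $u,u'\in\cB$ and $H\in\Cc(d;+\infty)$, define on the wall $y=0$
\[
Q(u,u')=\partial_xu\,\partial_xu'-\lambda^0uu',\qquad f^H_u=\partial_x(H\partial_xu)+\lambda^0Hu .
\]
Define $\ell(H)\in\cS$ by
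\[
\ell(H)(u,u')=\int H\,Q(u,u')\,dx=-\int f^H_u\,u'(x,0)\,dx .
\]

Assume that $\ell(H)=0$ and that $H$ is supported in $(d;L)$. Then $f^H_u$ is orthogonal to $\cB$ on the wall. By the Fredholm alternative, there is $w^H_u\in\cV$ such that
\begin{equation}\label{Defw}
\fb_0(w^H_u,v)=\int f^H_u\,v(x,0)\,dx\qquad\mbox{for all }v\in\cV .
\end{equation}
Taking $v=\psi_p$ shows that $\gamma w^H_u=0$. Hence $w^H_u$ is an $\mH^1(\Om)$ solution of the Helmholtz equation with Neumann datum $f^H_u$. This property determines it up to a trapped mode. Consequently
\[
q(H)(u,u')=-\int f^H_u\,w^H_{u'}(x,0)\,dx=-\fb_0(w^H_u,w^H_{u'})
\]
defines a quadratic map $q:\ker\ell\to\cS$ which does not depend on $L$.

\begin{lemma}\label{LemExp}
For $H\in\Cc(d;L)$, we have $F_{tH}=t\,\ell(H)+O(t^2)$ as $t\to0$. If $\ell(H)=0$, then $F_{tH}=t^2q(H)+O(t^3)$.
\end{lemma}

\begin{proof}
Let $h$ be the field associated with $H$. In the right lead, $u\in\cB$ extends evenly across $y=0$ as a smooth solution. So we can define $u_t=\Pi(u\circ(\Id+th))$. We have $u_t=u+t\,h\cdot\nabla u+O(t^2)$ in $\cV$ and $\gamma u_t=\gamma u$.

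On the curve $y=-tH(x)$, the relations $\partial_yu(x,0)=0$ and $\partial_y^2u=-\partial_x^2u-\lambda^0u$ give
\[
\partial_\nu u\,ds=(-tH'\partial_xu-\partial_yu)\,dx=(-tf^H_u+O(t^2))\,dx .
\]
Green's formula in $\Om^{tH}$ then yields
\begin{equation}\label{Resid}
\fb_{tH}(u_t,v)-p\cdot\gamma v=-t\int f^H_u\,v(x,0)\,dx+O(t^2)\|v\|_{\cV}\qquad\mbox{for all }v\in\cV .
\end{equation}
Moreover, because the integrand below is even in $y$,
\begin{equation}\label{Energy}
\mathcal{L}_{tH}(u_t,u'_t)=\int\!\!\int_{-tH(x)}^0(\nabla u\cdot\nabla u'-\lambda^0uu')\,dy\,dx=t\,\ell(H)(u,u')+O(t^3).
\end{equation}

We use the following consequence of bilinearity. Suppose that $v$, $v'$ are $O(\eta)$-close to $u^{tH}$, $u'^{tH}$, and that the residuals $\fb_{tH}(v,\cdot)-p\cdot\gamma$ and $\fb_{tH}(v',\cdot)-p'\cdot\gamma$ are $O(\eta)$ in $\cV^\ast$. Then $F_{tH}(u,u')=\mathcal{L}_{tH}(v,v')+O(\eta^2)$. With $v=u_t$, $v'=u_t'$ and $\eta=|t|$, this gives the first claim.

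Now let $\ell(H)=0$. Choose $w^H_u$ so that $w^H_u+h\cdot\nabla u\in\cV_0$, and take $v=u_t+tw^H_u$. By \eqref{Defw} and \eqref{Resid}, the residual of $v$ is $O(t^2)$. The distance from $v$ to $u+\cV_0$ is also $O(t^2)$. Since $\fb_{tH}$ is uniformly invertible on $\cV_0$, we get $v=u^{tH}+O(t^2)$. Define $v'$ likewise. Using \eqref{Resid} and \eqref{Energy}, we find
\[
\mathcal{L}_{tH}(v,v')=t^2\Big(-\int f^H_uw^H_{u'}\,dx-\int f^H_{u'}w^H_u\,dx+\fb_0(w^H_u,w^H_{u'})\Big)+O(t^3)=t^2q(H)(u,u')+O(t^3).
\]
The observation above, with $\eta=t^2$, gives the second claim.
\end{proof}

The definition of $F_h$ also gives $F_h=\mathfrak{d}_h|_{\cB\times\cB}+O(\|h\|^2)$. Hence $\mathfrak{d}_H=\ell(H)$ on $\cB\times\cB$.

\subsection{The directions missed at first order}

Set $\cE=\ell(\Cc(d;+\infty))\subset\cS$. Given a basis $(v_j)$ of $\cB$, the dual of $\cS$ consists of the symmetric tensors $B=\sum B_{jk}\,v_j\otimes v_k$. The annihilator $\cE^\perp$ is the set of those for which
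\begin{equation}\label{Relation}
\sum_{j,k}B_{jk}\,Q(v_j,v_k)=0\qquad\mbox{for }x>d .
\end{equation}
Let $\cN\subset\cB$ be the space of solutions which have only propagating components in the right lead. By analyticity and connectedness, an element of $\cN$ is equal in all of $\Om$ to a combination of propagating modes of the strip. In particular $\cN$ contains no trapped mode other than $0$.

\begin{lemma}\label{LemFirst}
We have $\cE^\perp\subset\cN\otimes\cN$.
\end{lemma}

\begin{proof}
Put $\cA=\{\pm\alpha_0,\dots,\pm\alpha_{m-1}\}$. For $u\in\cB$ and $x>d$, we can write $u(x,0)=\sum_\mu c_\mu(u)e^{\mu x}$, where $\mu$ runs through the distinct numbers $i\eta$, $\eta\in\cA$, and $-\beta_n$, $n\ge m$. The series and its derivative converge absolutely, and the $c_\mu(u)$ determine $u$.

Let $B\in\cE^\perp$. We regard $B$ as a bilinear form on the complexified dual of $\cB$, and we set
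\[
B_{\mu\nu}=B(c_\mu,c_\nu)=\sum_{j,k}B_{jk}\,c_\mu(v_j)c_\nu(v_k).
\]
Then \eqref{Relation} reads $\sum_{\mu,\nu}B_{\mu\nu}(\mu\nu-\lambda^0)e^{(\mu+\nu)x}=0$. Each right half-plane contains finitely many of the exponents $\mu+\nu$, so the coefficient of each exponential vanishes. It follows that $B_{\mu\nu}=0$ whenever $\mu\nu\ne\lambda^0$ and the sum $\mu+\nu$ determines the unordered pair $\{\mu,\nu\}$. This applies at once to $\mu=i\eta$, $\nu=-\beta_n$.

$\star$ We claim that it also applies to $\mu=-\beta_n$, $\nu=-\beta_l$ when $n_0\le n\le l$, for some large $n_0$. Write $\beta_n=\pi(n-\vartheta_n)$. The numbers $\vartheta_n$ are positive and decrease strictly to $0$. Only finitely many of the differences $\vartheta_n-j$, with $n\ge m$ and $j\ge1$ an integer, are positive. Choose $n_0\ge m$ such that $\beta_{n_0}^2>\lambda^0$ and such that $2\vartheta_{n_0}$ is smaller than $1$ and than all these positive differences.

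Since $\mu+\nu$ is real and negative, a competing pair must be $\{-\beta_{n'},-\beta_{l'}\}$ with $m\le n'\le l'$ and $\beta_{n'}+\beta_{l'}=\beta_n+\beta_l$. Consider the integer
\[
j=n'+l'-n-l=\vartheta_{n'}+\vartheta_{l'}-\vartheta_n-\vartheta_l .
\]
We have $j>-2\vartheta_{n_0}>-1$, so $j\ge0$. If $n'\ge n$, then $j<2\vartheta_{n_0}<1$. If $n'<n$, then $l'>l$, so that $\vartheta_{n'}-j=\vartheta_n+\vartheta_l-\vartheta_{l'}$ lies in $(0;2\vartheta_{n_0})$. This excludes $j\ge1$. In both cases $j=0$, that is $n'+l'=n+l$. As $s\mapsto\sqrt{\pi^2s^2-\lambda^0}$ is strictly concave, we conclude that $(n',l')=(n,l)$. The claim is proved.

$\star$ Suppose that $u\in\cB$ satisfies $c_{-\beta_n}(u)=0$ for all $n\ge n_0$. Then $u$ is a finite sum of modes in the right lead. By analyticity it equals the same sum throughout $\Om$, and in particular in the left lead. There the terms $e^{-\beta_nx}\varphi_n(y)$ are unbounded, so they are absent and $u\in\cN$.

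Thus the forms $c_{-\beta_n}$, $n\ge n_0$, span the annihilator of $\cN$. Together with the $c_{i\eta}$, they span the whole dual of $\cB$. We have shown that $B(c_{-\beta_n},\cdot)$ vanishes on both families when $n\ge n_0$. Hence $B(c,\cdot)=0$ for every $c$ annihilating $\cN$, which means that $B\in\cN\otimes\cN$.
\end{proof}

\begin{remark}\label{RemShort}
If $\dim\cN\le1$, then $\cE=\cS$, because no non-zero trigonometric polynomial satisfies $(\partial_xu)^2=\lambda^0u^2$. This is the case when $m=1$ and $\Om$ is not the strip, since $\dim\cN=2$ would force $\nu_x=0$ on $\partial\Om$. Moreover $Q(v_j,v_k)$ is analytic, so $\cE$ is unchanged if $(d;+\infty)$ is replaced by a subinterval. In this situation $H\mapsto F_H$ is a submersion at $0$, and the profiles in Theorem \ref{ThmRange} below can be supported in any prescribed subinterval of $(d;+\infty)$. In general $\cE\ne\cS$, as the straight strip shows.
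\end{remark}

\subsection{The second order term in the straight strip}

Set $\widehat H(\xi)=\int e^{-i\xi x}H(x)\,dx$. Let $\cD$ be the space of real $H\in\Cc(\R)$ such that $\widehat H$ vanishes on the finite set $\cA+\cA$. It is invariant under the translations $H\mapsto H_\tau=H(\cdot-\tau)$. It contains $\mathcal{P}\phi$ for every real $\phi\in\Cc(\R)$, where $\mathcal{P}=\prod_{\omega\in\cA+\cA}(\partial_x^2+\omega^2)$.

For $\eta=\pm\alpha_n$, let $f^H_\eta$ be the function $f^H_u$ associated with the mode $u=e^{i\eta x}\cos(n\pi y)$. Then
\begin{equation}\label{Fourier}
\widehat{f^H_\eta}(\xi)=(\lambda^0-\eta\xi)\,\widehat H(\xi-\eta)\quad(\xi\in\Cplx),\qquad f^{H_\tau}_\eta=e^{i\eta\tau}f^H_\eta(\cdot-\tau).
\end{equation}

Let $H\in\cD$ and let $u$ be a combination of propagating modes. By \eqref{Fourier}, the Fourier transform of $f=f^H_u$ vanishes on $\cA$. Hence the Helmholtz equation in the strip $\R\times(0;1)$, with Neumann datum $f$ on $y=0$ and $0$ on $y=1$, has a unique $\mH^1$ solution $\mathring w^H_u$. Its components solve $-w_n''+(\pi^2n^2-\lambda^0)w_n=\varphi_n(0)f$. For $n<m$, they are supported in the convex hull of $\mathrm{supp}\,H$. For $n\ge m$, they are
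\begin{equation}\label{Green}
w_n=\frac{\varphi_n(0)}{2\beta_n}\,e^{-\beta_n|\cdot|}\ast f .
\end{equation}
Set $\mathring q(H)(u,u')=-\int f^H_u\,\mathring w^H_{u'}(x,0)\,dx$. For a real symmetric tensor $B\in\cN\otimes\cN$, let $q_B(H)$ be the pairing of $B$ with $\mathring q(H)$. Writing $b_{\eta\eta'}=B(c_{i\eta},c_{i\eta'})$, Parseval's formula gives
\begin{equation}\label{qB}
q_B(H)=-\frac1{2\pi}\sum_{\eta,\eta'\in\cA}b_{\eta\eta'}\int_\R g(\xi)\,\widehat{f^H_\eta}(-\xi)\,\widehat{f^H_{\eta'}}(\xi)\,d\xi,\qquad g(\xi)=\sum_{n\ge0}\frac{\varphi_n(0)^2}{\xi^2+\pi^2n^2-\lambda^0}.
\end{equation}

\begin{lemma}\label{LemSign}
For every real symmetric $B\in\cN\otimes\cN$ with $B\ne0$, there is $H\in\cD$ such that $q_B(H)<0$.
\end{lemma}

\begin{proof}
Assume that $q_B\ge0$ on $\cD$. We show that all the $b_{\eta\eta'}$ vanish, which implies $B=0$.

$\star$ By \eqref{Fourier}, replacing $H$ with $H_\tau$ multiplies the term $(\eta,\eta')$ of \eqref{qB} by $e^{i(\eta+\eta')\tau}$. So $\tau\mapsto q_B(H_\tau)$ is a non-negative trigonometric polynomial. Its mean value is
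\[
-\frac1{2\pi}\int_\R\kappa(\omega)\,|\widehat H(\omega)|^2\,d\omega,\qquad\mbox{where}\quad \kappa(\omega)=\sum_{\eta\in\cA}b_{-\eta,\eta}\;g(\omega+\eta)\,\big(\lambda^0-\eta(\omega+\eta)\big)^2 .
\]
The numbers $b_{-\eta,\eta}=b_{\eta,-\eta}$ are real. The function $\kappa$ is real and even, has polynomial growth, and has at most simple poles on $\R$, all in $\cA+\cA$.

Take $H=\mathcal{P}(\phi(x/s)\cos(\omega_0x))$ with $\phi\ne0$ and let $s\to+\infty$. Then $s^{-1}|\widehat H|^2$ concentrates at $\pm\omega_0$, and we obtain $\kappa(\omega_0)\le0$ for all $\omega_0\notin\cA+\cA$.

Suppose that some $b_{-\eta,\eta}$ is not zero, and let $\eta_\ast>0$ be the largest such $\eta$. The largest real pole of $g$ is $\alpha_0$. Hence only the term $\eta=-\eta_\ast$ of $\kappa$ is singular at $\omega=\alpha_0+\eta_\ast$. Its last factor is equal there to $(\lambda^0+\eta_\ast\alpha_0)^2\ne0$. So $\kappa$ has a simple pole and changes sign, which is impossible. Therefore all the $b_{-\eta,\eta}$ vanish. The non-negative polynomial $q_B(H_\tau)$ then has mean zero, and so $q_B=0$ on $\cD$.

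$\star$ Let $H\in\cD$, $\tau\in\R$, and let $s$ be larger than the diameter of $\mathrm{supp}\,H$. The cross term in $q_B(H_\tau+H_{\tau+s})$ must vanish. The propagating components of $\mathring w$ do not contribute to it. By \eqref{Fourier} and \eqref{Green}, we get
\[
\sum_{n\ge m}\ \sum_{\eta,\eta'\in\cA}\frac{b_{\eta\eta'}}{\beta_n}\,\widehat{f^H_\eta}(i\beta_n)\,\widehat{f^H_{\eta'}}(-i\beta_n)\,e^{i(\eta+\eta')\tau}\,e^{(i\eta'-\beta_n)s}=0 .
\]
Identify the coefficient of $e^{(i\eta'-\beta_m)s}$, and then that of $e^{i(\eta+\eta')\tau}$. This gives
\[
b_{\eta\eta'}\,(\lambda^0-i\eta\beta_m)(\lambda^0+i\eta'\beta_m)\,\widehat H(i\beta_m-\eta)\,\widehat H(-i\beta_m-\eta')=0 .
\]
Take $H=\mathcal{P}\phi$, where $\phi\ge0$ is not zero and is supported close to the origin. The symbol of $\mathcal{P}$ has only real zeros, so the last two factors are not zero. Hence $b_{\eta\eta'}=0$.
\end{proof}

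\subsection{Construction of the deformations}

\begin{proposition}\label{PropOpen}
There are an admissible $L_0>d$, a finite-dimensional space $\cZ\subset\Cc(d;L_0)$ and a sequence $H^j\in\cZ\setminus\{0\}$ tending to $0$ with the following property. For $L=L_0$, we have $F_{H^j}=0$, and the map $\cZ\ni H\mapsto F_H\in\cS$ is a submersion at each $H^j$.
\end{proposition}

\begin{proof}
For $F\in\cS$, let $[F]$ be its class in $\cS/\cE=(\cE^\perp)^\ast$. By Lemma \ref{LemFirst}, this class depends only on the restriction of $F$ to $\cN\times\cN$. So $[\mathring q(H)]$ is well defined for $H\in\cD$.

$\star$ \emph{Choice of elementary profiles.} By Lemma \ref{LemSign}, the vectors $[\mathring q(H)]$ are not contained in any closed half-space. The convex cone they generate is therefore all of $\cS/\cE$. Write the vectors of a basis, and their opposites, as positive combinations of them. Adding these relations and rescaling the profiles, we find non-zero $H_1,\dots,H_r\in\cD$ such that the $[\mathring q(H_i)]$ span $\cS/\cE$ and have sum zero. (If $\cE=\cS$, take $r=1$ and any $H_1\ne0$ in $\cD$.) Thus the quadratic map
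\[
\Psi_\infty(z)=\sum_{i=1}^rz_i^2\,[\mathring q(H_i)],\qquad z\in\R^r,
\]
vanishes at $(1,\dots,1)$, and its differential there is onto.

$\star$ \emph{Transfer to $\Om$.} Choose an admissible $L_1>d+1$ and a space $Y\subset\Cc(d;L_1)$ such that $\ell:Y\to\cE$ is bijective. By Dirichlet's approximation theorem, there is a sequence of shifts $(\tau_1,\dots,\tau_r)$ along which
\[
\tau_1\to+\infty,\qquad \tau_{i+1}-\tau_i\to+\infty,\qquad e^{i\alpha_n\tau_k}\to1\quad\mbox{for all }n<m,\ k\le r .
\]
The limits below are taken along this sequence and are uniform for bounded $z$. Put $H_z=\sum_iz_iH_i(\cdot-\tau_i)\in\cD$.

For $u,u'\in\cB$, the function $Q(u,u')$ is a trigonometric polynomial with frequencies in $\cA+\cA$, up to an exponentially decaying term. Hence $\ell(H_z)\to0$. Let $y_z\in Y$ be defined by $\ell(y_z)=-\ell(H_z)$. Then $y_z\to0$, and $\widetilde H_z=H_z+y_z$ belongs to $\ker\ell$ and is linear in $z$. We claim that
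\begin{equation}\label{Conv}
\Psi(z):=[q(\widetilde H_z)]\longrightarrow\Psi_\infty(z).
\end{equation}

Let $\chi_1(x)$ be a smooth function equal to $0$ for $x\le d$ and to $1$ for $x\ge d+1$. For $u'\in\cN$, set $\mathring w=\mathring w^{H_z}_{u'}$ and $w=w^{\widetilde H_z}_{u'}-\chi_1\mathring w\in\mH^1(\Om)$. Once the support of $H_z$ lies in $x>L_1$, we have for all $v\in\mH^1(\Om)$
\[
\int_\Om\nabla w\cdot\nabla v-\lambda^0wv=\int f^{y_z}_{u'}\,v(x,0)\,dx+\int_\Om(2\chi_1'\partial_x\mathring w+\chi_1''\mathring w)\,v .
\]
The right hand side is supported in $|x|<L_1$. Its norm tends to $0$, by \eqref{Green} and because $y_z\to0$. Being square integrable, $w$ has no propagating component in $|x|>L_1$. So it belongs to the space $\cV$ associated with $L_1$, and it solves the same equation there. We may add a trapped mode to $w^{\widetilde H_z}_{u'}$ so that $w\in\cV_0$. The invertibility of $\fb_0$ on this fixed space then gives $\|w\|_{\mH^1(\Om)}\to0$.

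Since $f^{H_z}_u$ is bounded in $\mL^2(\R)$ and $\mathring w$ is bounded in $\mH^1$, we deduce that $q(\widetilde H_z)-\mathring q(H_z)\to0$ on $\cN\times\cN$. In $\mathring q(H_z)$, the cross terms tend to $0$ by \eqref{Green}. The diagonal terms tend to $z_i^2\mathring q(H_i)$ by \eqref{Fourier}, because $e^{i\eta\tau_k}\to1$ for $\eta\in\cA$. This proves \eqref{Conv}.

The maps in \eqref{Conv} are quadratic, so the convergence also holds for their derivatives. We can therefore fix shifts for which $\Psi$ has a zero $z_\ast\ne0$ with surjective differential. We also require that the supports of the $H_i(\cdot-\tau_i)$ be disjoint and lie in $x>L_1$. Let $\cZ$ be spanned by these functions and by $Y$, and let $L_0$ be an admissible number beyond all the supports.

$\star$ \emph{Exact solutions.} By Lemma \ref{LemExp}, the analytic map
\[
(t,z,y)\longmapsto t^{-2}F_{t\widetilde H_z+t^2y},\qquad z\in\R^r,\ y\in Y,
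\]
extends analytically to $t=0$, where it equals $q(\widetilde H_z)+\ell(y)$. As $\Psi(z_\ast)=0$, there is $y_\ast\in Y$ such that it vanishes at $(0,z_\ast,y_\ast)$. Its differential in $(z,y)$ at this point is onto $\cS$: the variable $y$ gives $\cE$, and the variable $z$ gives $\cS/\cE$. The implicit function theorem provides zeros $(t,z(t),y(t))$ tending to $(0,z_\ast,y_\ast)$, at which this differential is still onto. For small $t\ne0$, the profiles $t\widetilde H_{z(t)}+t^2y(t)$ are not zero and have the required properties.
\end{proof}

We can now describe the range of the scattering matrix.

\begin{theorem}\label{ThmRange}
There are $L_0>d$ and a finite-dimensional space $\cZ\subset\Cc(d;L_0)$, depending only on $\Om$ and $\lambda^0$, such that the following assertions are equivalent for every symmetric unitary matrix $S$ of size $2m$.
\begin{itemize}
\item[(i)] $\rank(S-\fs^0)\le N$.
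\item[(ii)] For some $L$, there are $h_j\to0$ in $\mX_L$ and $\lambda_j\to\lambda^0$ such that $\fs(h_j,\lambda_j)\to S$.
\item[(iii)] There are non-zero profiles $H_j\to0$ in $\cZ$ such that $\fs(H_j,\lambda^0)=S$ for all $j$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii). By \eqref{PropPhi} and \eqref{Fano}, (ii) implies (i), because the set of matrices of rank at most $N$ is closed.

Assume (i), and take $L=L_0$ and $\cZ$ from Proposition \ref{PropOpen}. The matrix $U^{-1}SU^{-\top}$ is symmetric and unitary, so its real and imaginary parts are commuting real symmetric matrices. Therefore
\[
U^{-1}SU^{-\top}=\Id+\sum_{k=1}^r(e^{i\theta_k}-1)\,o_ko_k^\top,
\]
with real orthonormal vectors $o_k$, angles $\theta_k\in(0;2\pi)$ and $r=\rank(S-\fs^0)\le N$. Let $V$ be the $N\times2m$ matrix with rows $o_1,\dots,o_r,0,\dots,0$, and let
\[
D=\diag(\cot(\theta_1/2),\dots,\cot(\theta_r/2),1,\dots,1).
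\]
Since $1+2i/(\cot(\theta/2)-i)=e^{i\theta}$, we have $S=U\Phi(V,D)U^\top$.

For $\eps>0$, let $F^\eps\in\cS$ be the form \eqref{MatF} with
\[
\widehat K=K^0,\qquad \widehat W=\eps VZ^{-1},\qquad \widehat D=\eps^2(D-VK^0V^\top).
\]
It tends to $0$ with $\eps$. By Proposition \ref{PropOpen}, for each $j$ there are $\eps_j>0$ and $H_j\in\cZ$ such that $\|H_j-H^j\|<\|H^j\|/2$ and $F_{H_j}=F^{\eps_j}$. Then \eqref{sFromF}, \eqref{Frozen} and \eqref{PropPhi} give
\[
\fs(H_j,\lambda^0)=U\Phi(\eps_jV,\eps_j^2D)U^\top=S. \qedhere
\]
\end{proof}

Since $\cZ$ has finite dimension, the convergence in (iii) holds in every $\mathscr{C}^k$ norm. Taking $S=\fs^0$ in the straight strip gives the following result.

\begin{corollary}\label{CorStrip}
At every non-threshold frequency $\lambda^0>0$, there are non-zero smooth deformations of one wall of the straight strip, with fixed compact support and arbitrarily small in every $\mathscr{C}^k$ norm, such that $R=0$ and $T=\Id$.
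\end{corollary}

\begin{remark}
The support in Theorem \ref{ThmRange} cannot always be prescribed. It is shown in \cite[Sec.~3]{BCN18} that if $\lambda^0<\min(\pi^2/l^2,\pi^2)$, no sufficiently small non-zero smooth deformation of the strip supported in an interval of length $l$ has $T=1$.
\end{remark}

\section{Connection with non reflection and perfect reflection}\label{SecZero}

\subsection{Well-chosen deformations}

By Theorem \ref{ThmRange}, it remains to find the matrices with $R=0$ or $T=0$ which are closest to $\fs^0$ in rank. We use the polar decomposition of mesoscopic physics \cite{MPK88}, and we recall its short proof.

The transformations $\fs\mapsto\mathcal{U}^\top\fs\,\mathcal{U}$, with $\mathcal{U}=\diag(U_-,U_+)$ unitary, preserve the ranks of the blocks and the ranks of differences. By Takagi's factorization, every complex symmetric matrix is unitarily congruent to a non-negative diagonal one. So we can make $R^0=\varrho$ diagonal and non-negative. Then $(T^0)^\ast T^0=t^2$ with $t=(\Id-\varrho^2)^{1/2}$, and a choice of $U_+$ makes $T^0=t$. Unitarity now gives $t(R^0_++\varrho)=0$. As $R^0_+$ is symmetric, it equals $-\varrho$ on the range of $t$, and it acts on $\ker t$ as a symmetric unitary matrix. A last Takagi factorization on $\ker t$ gives $R^0_+=-\varrho$. Thus $\fs^0$ becomes the direct sum of $m$ blocks
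\begin{equation}\label{Blocks}
\begin{pmatrix}\varrho_n&t_n\\t_n&-\varrho_n\end{pmatrix},\qquad \varrho_n,t_n\ge0,\quad \varrho_n^2+t_n^2=1 .
\end{equation}

\begin{theorem}\label{ThmZero}
Let $\cZ$ be as in Theorem \ref{ThmRange}.\\[3pt]
$\star$ If $\rank R^0\le N$, there are arbitrarily small non-zero $H\in\cZ$ such that $R(H,\lambda^0)=0$. If $\rank R^0>N$, then for every $L$ the norm of $R(h,\lambda)$ is bounded away from zero near $(0,\lambda^0)$ in $\mX_L\times\R$.\\[3pt]
$\star$ The same statement holds with $T$ in place of $R$.
\end{theorem}

\begin{proof}
In \eqref{Blocks}, replace each block for which $\varrho_n\ne0$ with
\[
\begin{pmatrix}0&t_n+i\varrho_n\\t_n+i\varrho_n&0\end{pmatrix}.
\]
This block is symmetric and unitary, and its difference with \eqref{Blocks} has determinant zero. We obtain a symmetric unitary $S$ with zero reflection block and $\rank(S-\fs^0)\le\rank R^0$. Similarly, replace each block for which $t_n\ne0$ with the identity. The difference has determinant $1-\varrho_n^2-t_n^2=0$, so we obtain $S$ with zero transmission block and $\rank(S-\fs^0)\le\rank T^0$. Theorem \ref{ThmRange} gives the existence statements.

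Conversely, suppose that $R(h_j,\lambda_j)\to0$ with $(h_j,\lambda_j)\to(0,\lambda^0)$. A subsequence of $\fs(h_j,\lambda_j)$ converges to a symmetric unitary $S$ with zero reflection block. Then $\rank R^0\le\rank(S-\fs^0)\le N$. The argument for $T$ is the same.
\end{proof}

In particular, if $N\ge m$, both non reflection and perfect reflection can always be reached. This covers every waveguide with a trapped mode in monomode regime, symmetric or not. If $N\ge2m$, Theorem \ref{ThmRange} shows that every symmetric unitary matrix is reached, so an arbitrarily small deformation can make the waveguide perfectly invisible.

\subsection{Arbitrary deformations}

In \cite[Thm.~6.1]{CN18} and in \cite{CN20}, the deformation is given and only the frequency is tuned. We now extend these results. Observe that $\det T=0$ means that some incident wave is completely backscattered, while $\det R=0$ means that some incident wave is completely transmitted. The proof reduces each condition to one real equation. For effective Hamiltonian models, reality properties of this kind are known in physics \cite{KG20,SHS20}.

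\begin{theorem}\label{ThmParity}
$\star$ Assume that $N$ is odd and $\det T^0\ne0$. For every small $h\in\mX_L$, there is a real $\lambda$, at distance at most $C|V(h)|^2$ from the spectrum of $M(h)$, such that $\det T(h,\lambda)=0$ or $\lambda$ is an eigenvalue in $\Om^h$. If $N=1$ and $V(h)\ne0$, the first alternative holds.\\[3pt]
$\star$ The same is true with $R$ in place of $T$, if $\Om$ is invariant under the reflection $x\mapsto-x$ and $\Id+h$ commutes with it.\\[3pt]
$\star$ Assume that $N\ge2$ is even and $\det T^0\ne0$. Then there are an open interval containing $\lambda^0$, and arbitrarily small profiles $H$, such that this interval contains neither a zero of $\det T(H,\cdot)$ nor an eigenvalue in $\Om^H$.
\end{theorem}

\begin{proof}
$\star$ We use \eqref{Red}, and the indices $\pm$ refer to the two leads. One of the two alternatives holds if and only if some non-zero bounded solution has no propagating component in the right lead. This means that $p_+=0$ and $(\gamma u)_+=0$, that is
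\[
K_{+-}\,p_-+W_+^\top c=0,\qquad (\Lambda-\lambda)c=W_-p_-,\qquad (p_-,c)\ne0 .
\]
At $(0,\lambda^0)$ we have $W=0$, and a non-zero $p_-\in\ker K^0_{+-}$ would give $\det T^0=0$. So $K_{+-}(h,\lambda)$ is invertible near this point, and the condition becomes
\begin{equation}\label{Det}
\det\big(\Lambda(h)-\lambda+W_-K_{+-}^{-1}W_+^\top\big)=0 .
\end{equation}
The matrix in \eqref{Det} is real, continuous in $\lambda$, and equal to $(\lambda^0-\lambda)\Id+O(\|h\|)$. As $N$ is odd, its determinant changes sign near $\lambda^0$. The matrix is also equal to $M(h)-\lambda+O(|V(h)|^2)$, which locates the zero. If $N=1$ and $V(h)\ne0$, we saw in Section \ref{SecFano} that there is no eigenvalue near $\lambda^0$.

$\star$ In the symmetric case, choose each $\utr_j$ even or odd. Then $e_j(h)$ has the same parity, and \eqref{Red} splits into an even system and an odd system. Write $p_\pm=p^{\rm e}\pm p^{\rm o}$ and $(\gamma u)_\pm=g^{\rm e}\pm g^{\rm o}$. One of the two alternatives holds if and only if some non-zero bounded solution has $a_+=0$ and $b_-=0$. By \eqref{Amp}, with $J$ restricted to one lead, this means
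\[
J^2g^{\rm e}+ip^{\rm o}=0,\qquad J^2g^{\rm o}+ip^{\rm e}=0 .
\]
Multiplying all the odd unknowns by $i$ makes these equations real and leaves \eqref{Red} unchanged. We get $2m$ real equations for $p$, in which $c$ appears with coefficients $O(|W|)$. Their matrix in $p$ is invertible at $(0,\lambda^0)$, because $\det R^0\ne0$. Eliminating $p$ leads again to a real equation $\det(\Lambda(h)-\lambda+O(|W|^2))=0$, and we conclude as before.

$\star$ Take $L=L_1$ and $Y$ as in the proof of Proposition \ref{PropOpen}. We first check that $Y\ni H\mapsto(W,\Lambda)$ is a submersion at $0$. By the proof of Theorem \ref{ThmFano}, the entries of its differential are the $\pm\ell(H)(\utr_j,\cdot)$. A linear relation between the independent entries is a tensor $B\in\cE^\perp$ whose image is zero when $\cB$ is divided by the trapped modes. This quotient map is injective on $\cN$, so Lemma \ref{LemFirst} gives $B=0$.

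Let $D=\diag(1,2,\dots,N)$ and $\xi=(1,\dots,1)^\top\in\R^N$. As $\xi'$ runs through $\R^N$, the characteristic polynomial of $D+\xi\xi'^\top$ runs through all real monic polynomials of degree $N$. Since $N$ is even, we can choose $\xi'$ so that there is no real eigenvalue. Then $(D+\xi\xi'^\top-s)^{-1}$ is bounded uniformly in $s\in\R$.

Let $e\in\R^m$ be a unit vector. For small $\eps>0$, there is a profile $H=O(\eps)$ with
\[
\Lambda=\lambda^0\Id+\eps^2D,\qquad W_-=\eps\,\xi e^\top,\qquad W_+=\eps\,\xi'(K^0_{+-}e)^\top .
\]
The matrix in \eqref{Det}, divided by $\eps^2$, is then
\[
D+\xi\xi'^\top-\eps^{-2}(\lambda-\lambda^0)+O(\eps+|\lambda-\lambda^0|).
\]
It is invertible when $\eps$ and $|\lambda-\lambda^0|$ are smaller than a fixed constant.
\end{proof}

\section{Conclusion}

For a planar waveguide with sound hard walls and a non-threshold frequency, we have determined all the scattering matrices that arbitrarily small deformations can produce. They are those which differ from the initial one by a matrix of rank at most the number of trapped modes. This gives necessary and sufficient conditions for reaching non reflection and perfect reflection, for any number of propagating modes, any multiplicity, and without symmetry.

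Three points are not settled here. Threshold frequencies are excluded. The proof of Lemma \ref{LemFirst} uses the explicit transverse spectrum of the strip, so Theorem \ref{ThmRange} is not established for waveguides of higher dimension. Finally, apart from the situation of Remark \ref{RemShort}, the construction gives no explicit bound on the length of wall that has to be deformed.

\begin{thebibliography}{99}\small

\bibitem{AS04} A.A. Agrachev, Yu.L. Sachkov. \emph{Control theory from the geometric viewpoint}. Springer, 2004.

\bibitem{BBC21} A. Bera, A.-S. Bonnet-Ben Dhia, L. Chesnel. A continuation method for building invisible obstacles in waveguides. \emph{Quart. J. Mech. Appl. Math.} 74 (2021). arXiv:2005.06939.

\bibitem{BCN18} A.-S. Bonnet-Ben Dhia, L. Chesnel, S.A. Nazarov. Perfect transmission invisibility for waveguides with sound hard walls. \emph{J. Math. Pures Appl.} 111 (2018). arXiv:1609.07596.

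\bibitem{BN13} A.-S. Bonnet-Ben Dhia, S.A. Nazarov. Obstacles in acoustic waveguides becoming ``invisible'' at given frequencies. \emph{Acoust. Phys.} 59 (2013), 633--639.

\bibitem{CN18} L. Chesnel, S.A. Nazarov. Non reflection and perfect reflection via Fano resonance in waveguides. \emph{Commun. Math. Sci.} 16 (2018). arXiv:1801.08889.

\bibitem{CN20} L. Chesnel, S.A. Nazarov. Exact zero transmission during the Fano resonance phenomenon in non-symmetric waveguides. \emph{Z. Angew. Math. Phys.} 71 (2020). arXiv:1907.08439.

\bibitem{CdV88} Y. Colin de Verdi\`ere. Sur une hypoth\`ese de transversalit\'e d'Arnold. \emph{Comment. Math. Helv.} 63 (1988), 184--193.

\bibitem{Fano} U. Fano. Effects of configuration interaction on intensities and phase shifts. \emph{Phys. Rev.} 124 (1961), 1866--1878.

\bibitem{KG20} Y. Kang, A.Z. Genack. Transmission zeros and ultrasensitive detection in complex systems. arXiv:2012.10402.

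\bibitem{LZ26} Y.Y. Lu, J. Zhou. Local robustness of bound states in the continuum through scattering-matrix eigenvector continuation. arXiv:2603.08489.

\bibitem{MW69} C. Mahaux, H.A. Weidenm\"uller. \emph{Shell-model approach to nuclear reactions}. North-Holland, 1969.

\bibitem{MPK88} P.A. Mello, P. Pereyra, N. Kumar. Macroscopic approach to multichannel disordered conductors. \emph{Ann. Phys.} 181 (1988), 290--317.

\bibitem{Naz13} S.A. Nazarov. Enforced stability of a simple eigenvalue in the continuous spectrum of a waveguide. \emph{Funct. Anal. Appl.} 47 (2013), 195--209.

\bibitem{NP94} S.A. Nazarov, B.A. Plamenevsky. \emph{Elliptic problems in domains with piecewise smooth boundaries}. De Gruyter, 1994.

\bibitem{ST12} S.P. Shipman, H. Tu. Total resonant transmission and reflection by periodic structures. \emph{SIAM J. Appl. Math.} 72 (2012), 216--239.

\bibitem{SV05} S.P. Shipman, S. Venakides. Resonant transmission near nonrobust periodic slab modes. \emph{Phys. Rev. E} 71 (2005), 026611.

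\bibitem{SHS20} W.R. Sweeney, C.W. Hsu, A.D. Stone. Theory of reflectionless scattering modes. \emph{Phys. Rev. A} 102 (2020). arXiv:1909.04017.

\bibitem{WE47} E.P. Wigner, L. Eisenbud. Higher angular momenta and long range interaction in resonance reactions. \emph{Phys. Rev.} 72 (1947), 29--41.

\bibitem{YZL22} L. Yuan, M. Zhang, Y.Y. Lu. Real transmission and reflection zeros of periodic structures with a bound state in the continuum. arXiv:2205.03771.

\end{thebibliography}

\end{document}
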